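\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[inline]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=2.9cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{nota}[lem]{Notation}
\newtheorem{para}[lem]{}
\theoremstyle{remark}
\newtheorem{exs}[lem]{Examples and Remarks}
\numberwithin{equation}{lem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Spec}{Spec}
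\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\td}{trdeg}

\title[Nash families in positive characteristic]
{Nash families in positive characteristic\\
Finiteness for $F$-pure complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Nash's finiteness theorem for families of arcs on $F$-pure local
complete intersections, in every dimension and every positive characteristic,
without resolution of singularities. The proof rests on an inequality for the
Cartier operator along generic arcs, which forces every limit of such arcs to
be an Abhyankar valuation. We deduce the same finiteness for quotients of these
schemes by diagonalizable groups and by finite groups of order prime to the
characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

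We show that on an $F$-pure local complete intersection the arcs through a
closed subset form finitely many irreducible families. In characteristic zero
this finiteness is a theorem of Nash, whose proof uses a resolution of
singularities. Here a Frobenius splitting takes the place of the resolution.

\begin{para}\label{intro:nash}
Let $X$ be a scheme of finite type over a perfect field $k$, and let $X_\infty$
be its arc space. For a closed subset $W\subset X$ set
\[X_\infty^W=\{\gamma\in X_\infty\mid \gamma(0)\in W\}.\]
When $W$ is the singular locus, the irreducible components of $X^W_\infty$ are
the \emph{Nash families} of $X$. The space $X_\infty$ is in general not
noetherian, so there is no formal reason for their number to be finite.

Nash \cite{Nash} proved that it is finite in characteristic zero. Let $X'\to X$
be a resolution which is an isomorphism outside a closed subset $Z\subset X$ of
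smaller dimension. Every arc which is not contained in $Z$ lifts to $X'$, where
the finiteness is clear. The remaining arcs can be treated by induction on the
dimension.

In characteristic $p>0$ this argument applies in dimension at most three, by
\cite{CP}. In higher dimension it is conditional on resolution of
singularities, and the finiteness of the set of Nash families is an open
problem. (See \cite{JS} for recent work on birational models when $p$ is large
compared with the dimension.) We refer to \cite{IK} and \cite{BPR} for Nash's
program in positive characteristic, and in particular for the families which
lie entirely inside the singular locus.
\end{para}

It is convenient to ask for slightly more.

\begin{defn}\label{def:N}
We say that $X$ satisfies \emph{Nash finiteness} if every constructible subset
of $X_\infty$ has finitely many irreducible components.
\end{defn}

From now on $k$ has characteristic $p>0$. Recall that $X$ is \emph{$F$-pure} if
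the Frobenius map $\sO_{X,x}\to F_*\sO_{X,x}$ splits for all $x\in X$. This is
the analog of log canonicity in characteristic $p$, see \cite{HW}. By Fedder's
criterion \cite{Fedder}, a complete intersection $f_1=\dots=f_c=0$ in a smooth
scheme is $F$-pure at a point with maximal ideal $\fm$ if and only if
$(f_1\cdots f_c)^{p-1}\notin\fm^{[p]}$. This puts no restriction on the terms of
high order in the equations. To our knowledge, resolutions of such
singularities are not known to exist in general.

The main result is the following; it is proved in section \ref{sec:main}.

\begin{thm}\label{thm:main}
Let $X$ be a scheme of finite type over $k$, and let $B\subset X$ be a closed
subset such that $X\setminus B$ is an $F$-pure local complete intersection. Let
$C\subset X_\infty$ be a constructible subset, none of whose arcs is contained
in $B$. Then $C$ has finitely many irreducible components.

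In particular, every $F$-pure local complete intersection satisfies Nash
finiteness.
\end{thm}

There is no assumption on $p$ or on $\dim X$. The scheme $X$ need not be normal,
and its singularities need not be isolated. Families of arcs inside the singular
locus are included, although that locus need be neither $F$-pure nor a complete
intersection. If $X\setminus B$ is smooth, the statement is a known consequence
of Hensel's lemma, which we recall in Lemma \ref{lem:smooth}.

The freedom to choose $B$ allows us to go beyond complete intersections.

\begin{thm}[Theorem \ref{thm:quot}]\label{intro:quot}
Let $Y=\Spec A$ be an $F$-pure local complete intersection over $k$ with an
action of $G$, where $G$ is a diagonalizable group scheme of finite type or a
finite group of order prime to $p$. Then $\Spec A^G$ satisfies Nash finiteness.
So does every $k$-scheme of finite type which has an \'etale covering by such
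quotients.
\end{thm}

Corollaries \ref{cor:lc} and \ref{cor:bir} give two further extensions, to
certain log canonical complete intersections which need not be $F$-pure and to
birational models. We do not settle the problem for arbitrary varieties.
The steps which use our hypotheses are pointed out in
\ref{exs}\ref{exs:limits}.

\begin{para}\label{intro:Phi}
Let $S=k[x_1,\dots,x_N]$. Every $g\in S$ can be written uniquely as
$\sum_\alpha a_\alpha^px^\alpha$ with $\alpha\in\{0,\dots,p-1\}^N$ and
$a_\alpha\in S$. Set
\begin{equation}\label{eq:Phi}
\Phi(g)=a_{(p-1,\dots,p-1)}.
\end{equation}
This is the Cartier operator on $N$-forms, written in the basis
$dx_1\wedge\dots\wedge dx_N$. The following inequality links it to the
components of arc spaces. It involves no assumption on the singularities.
\end{para}

\begin{thm}[Theorem \ref{thm:ineq}]\label{intro:ineq}
Let $X\subset\A^N$ be defined by $f_1,\dots,f_c\in S$, and set
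$f=f_1\cdots f_c$. Let $\gamma$ be the generic point of an irreducible component
of a closed subset of $X_\infty$ defined by $r$ equations. Then
\[p\cdot\ord_\gamma\Phi(f^{p-1}g)\ \ge\ \ord_\gamma(g)-(p-1)r
\qquad\text{for all }g\in S.\]
\end{thm}

The error term depends only on $r$, and not on the component.

Let us explain how this leads to Theorem \ref{thm:main}. Suppose that there are
infinitely many components, with generic arcs $\gamma_1,\gamma_2,\dots$. The
rational functions whose poles along almost all $\gamma_i$ have bounded order
form a valuation ring $V$ in the function field of a subvariety of $X$. The
error term in Theorem \ref{intro:ineq} disappears in this limit, so that a
Frobenius splitting of $X$ preserves the maximal ideal of $V$. A degree count
then shows that $V$ is an Abhyankar valuation ring (Lemma \ref{lem:abh}). For
these, local uniformization is a theorem of Knaf and Kuhlmann \cite{KK}. Hence
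infinitely many $\gamma_i$ lift, with bounded poles, to a single smooth affine
scheme. This contradicts the smooth case.

Several ingredients have antecedents. The comparison of the codimension of a
cylinder with a log discrepancy is due to Ein, Lazarsfeld and Musta\c{t}\u{a}
\cite{ELM}, see \cite{Zhu} for positive characteristic. Its use together with
the number of equations of a jet scheme goes back to \cite{Mus} and \cite{EM}.
The results closest to Theorem \ref{intro:ineq} that we know are the lower
bounds of \cite{MR} and \cite{dFD} for the dimension of completed local rings
of $X_\infty$ in terms of discrepancies. For the relation between discrepancies
and $p^{-1}$-linear maps see \cite{HW} and \cite{Canton}. The degree count comes
from the work of Datta and Smith on Frobenius and valuation rings, \cite{DS},
\cite{Datta}. Apart from the theorem of Knaf and Kuhlmann and standard
commutative algebra, everything we use is proved below.

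\begin{nota}\label{nota}
Throughout, $k$ is a perfect field of characteristic $p>0$, and
$S=k[x_1,\dots,x_N]$. An additive map $\psi:R\to R$ on a $k$-algebra is
\emph{$p^{-1}$-linear} if $\psi(a^pb)=a\psi(b)$ for all $a,b\in R$.

For $X=\Spec R$ we write $X_\infty=\Spec R_\infty$, and we denote the universal
arc by
\[R\to R_\infty[[t]],\qquad g\mapsto\sum_{l\ge0}g^{(l)}t^l.\]
Thus $S_\infty$ is the polynomial ring in the $x_i^{(l)}$. If
$R=S/(f_1,\dots,f_c)$, then $R_\infty$ is the quotient of $S_\infty$ by all
$f_j^{(l)}$.

A point $\gamma\in X_\infty$ with residue field $\kappa$ defines a homomorphism
$R\to\kappa[[t]]$, also denoted by $\gamma$. We set
$\ord_\gamma(g)=\ord_t\gamma(g)\in\N\cup\{\infty\}$. The point of $X$ given by
the kernel of $\gamma$ is the \emph{support} of $\gamma$. For $B\subset X$
closed, $B_\infty\subset X_\infty$ is the closed set of arcs with support in
$B$.
\end{nota}

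\section{Preliminaries}

In this section $X\subset\A^N$ is a closed subscheme with ideal $I\subset S$,
and $R=S/I$.

\begin{para}\label{para:top}
A topological space has finitely many irreducible components if and only if it
is a finite union of irreducible subspaces. This property is preserved by finite
unions, continuous images, and passage to open subsets.

A constructible subset of $X_\infty$ is a finite union of \emph{basic} subsets
\[V(h_1,\dots,h_r)\cap D(h_0),\qquad h_0,\dots,h_r\in R_\infty.\]
Such a set $C$ is a spectral space. In particular it is quasi-compact and each
of its irreducible components has a generic point. We call these points the
\emph{generic arcs} of $C$. An irreducible subset of $C$ contains at most one
generic arc of $C$, since its closure in $C$ is then the corresponding
component.
\end{para}

\begin{para}\label{para:red}
We will use the following reduction twice. Let $B\subset X$ be closed and let
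$C\subset X_\infty\setminus B_\infty$ be constructible in $X_\infty$. Suppose
that for each point $\fq\in X\setminus B$ we have chosen $b\in S\setminus\fq$
and $f_1,\dots,f_c\in I$ with
\begin{equation}\label{eq:red}
IS[1/b]=(f_1,\dots,f_c)S[1/b].
\end{equation}
The open sets $\{\ord(b)\le s\}$, for all these $b$ and all $s\in\N$, cover $C$.
Hence $C$ is a finite union of constructible sets, on each of which one of the
$b$ has constant finite order $s$.

By \eqref{eq:red}, an arc of $\A^N$ with $\ord(b)=s$ lies on $X$ if and only if
it lies on $X'=V(f_1,\dots,f_c)$. Thus $C$ is a finite union of sets
\[X'_\infty\cap\widetilde C,\]
where $\widetilde C\subset\A^N_\infty$ is basic and $\ord(b)$ is constant and
finite on $\widetilde C$.
\end{para}

The next lemma is well known, cf.\ \cite{DL} and \cite{dFEI}. We include a proof
which is valid in all characteristics.

\begin{lem}\label{lem:smooth}
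Let $B\subset X$ be closed with $X\setminus B$ smooth. Then every constructible
subset $C$ of $X_\infty$ which is disjoint from $B_\infty$ has finitely many
irreducible components.
\end{lem}

\begin{proof}
In \ref{para:red} we may choose the $f_j$ and $b$ such that $b$ is divisible by
a $c\times c$ minor $\Delta$ of the Jacobian matrix of
$\mathbf f=(f_1,\dots,f_c)$. After a further subdivision we may therefore assume
\[X=V(\mathbf f),\qquad C=X_\infty\cap\widetilde C,\qquad
\ord(\Delta)=s\ \text{ on }\widetilde C.\]
Write the coordinates as $(y,z)$, where $\Delta$ is the determinant of
$J=\partial\mathbf f/\partial z$. Choose $m>s$ such that membership in
$\widetilde C$ depends only on the class of an arc modulo $t^m$, and set
\[T=\widetilde C\cap\{\ord(f_j)\ge m+s\text{ for all }j\}.\]
Then $C\subset T$, and $T$ is the preimage of a constructible subset of a finite
dimensional affine space. So $T$ is a finite union of integral affine locally
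closed subschemes $\Spec\Lambda\subset\A^N_\infty$.

Fix one of them, and evaluate $\mathbf f$, $J$ and $\Delta$ at the tautological
point $(y,z)\in\Lambda[[t]]^N$. Then $\Delta\in t^s\Lambda[[t]]^\times$ and
$\mathbf f\in t^{m+s}\Lambda[[t]]^c$. Taylor expansion gives
\[\mathbf f(y,z+\Delta\eta)=\mathbf f+\Delta J\eta+\Delta^2Q(\eta),\]
where the components of $Q$ are polynomials in $\eta$ over $\Lambda[[t]]$
without constant or linear terms. Let $J'$ be the adjugate of $J$. The map
\[\eta\mapsto-J'\big(\Delta^{-2}\mathbf f+Q(\eta)\big)\]
is a $t$-adic contraction of $t^{m-s}\Lambda[[t]]^c$. Its fixed point $\eta$
satisfies $\mathbf f(y,z+\Delta\eta)=0$ and $\Delta\eta\equiv0\bmod t^m$. Hence
$(y,z+\Delta\eta)$ defines a morphism $\Spec\Lambda\to X_\infty$ with image in
$C$.

At a point of $C\cap\Spec\Lambda$ we have $\mathbf f=0$, so $\eta$ specializes
to $0$ by the uniqueness of the fixed point. Such a point is therefore mapped to
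itself. It follows that $C$ is the union of the images of finitely many
irreducible spaces.
\end{proof}

\begin{para}\label{para:poles}
Let $Y=\Spec A\to X$ be a morphism of finite type. Fix generators
$z_1,\dots,z_M$ of the $k$-algebra $A$ and an integer $e\ge0$. We say that
$\gamma\in X_\infty$ \emph{lifts to $Y$ with poles of order at most $e$} if, for
some extension $\kappa$ of its residue field, the map $R\to\kappa[[t]]$ extends
to a homomorphism
\[\rho:A\to\kappa((t))\qquad\text{with }\ord_t\rho(z_j)\ge-e
\text{ for all }j.\]
For $C\subset X_\infty$ we denote by $C(Y,e)$ the set of such arcs in $C$.
\end{para}

\begin{lem}\label{lem:poles}
Let $C\subset X_\infty$ be constructible. There are an affine $X$-scheme $\sY$
of finite type, a function $\tau$ on $\sY$, and a constructible subset
$C'\subset\sY_\infty$ such that
\begin{enumerate}[label=(\arabic*)]
\item $\sY\setminus V(\tau)\cong Y\times\G_m$;
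\item $\ord(\tau)=1$ on $C'$;
\item the image of $C'$ in $X_\infty$ contains $C(Y,e)$ and is contained in $C$.
\end{enumerate}
In particular, if $Y$ is smooth, then $C(Y,e)$ is contained in a finite union of
irreducible subsets of $C$.
\end{lem}

\begin{proof}
Let $\sY$ be the spectrum of the subring of $A[\tau]$ generated by the image of
$R$, by $\tau$, and by the $\tau^ez_j$. Inverting $\tau$ gives
$A[\tau^{\pm1}]$. Let $C'$ be the set of arcs of $\sY$ which map to $C$ and
satisfy $\ord(\tau)=1$. Given $\gamma\in C(Y,e)$ and $\rho$ as in
\ref{para:poles}, extend $\rho$ by $\tau\mapsto t$. This maps $\sO(\sY)$ into
$\kappa[[t]]$ and defines a point of $C'$ over $\gamma$. The last assertion
follows from Lemma \ref{lem:smooth} applied to $\sY$ and $B=V(\tau)$.
\end{proof}

\section{A Cartier inequality for generic arcs}\label{sec:ineq}

In this section $L=k(x_1,\dots,x_N)$ and $dx=dx_1\wedge\dots\wedge dx_N$.

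\begin{para}\label{para:cartier}
For $\mathbf g=(g_1,\dots,g_N)\in(L^\times)^N$ define $j(\mathbf g)\in L$ by
\[\dlog\mathbf g:=\dlog g_1\wedge\dots\wedge\dlog g_N=j(\mathbf g)\,dx.\]
Assume $j(\mathbf g)\neq0$. Then the monomials $\mathbf g^\alpha$ with
$\alpha\in\{0,\dots,p-1\}^N$ form a basis of $L$ over $L^p$. The Cartier
operator on $\Omega^N_{L/k}$ is given by
\[\Big(\sum_\alpha a_\alpha^p\mathbf g^\alpha\Big)\dlog\mathbf g
\longmapsto a_0\dlog\mathbf g,\]
and it does not depend on $\mathbf g$, see e.g.\ \cite[\S1.3]{BK}. Taking
$\mathbf g=(x_1,\dots,x_N)$ shows that it sends $h\,dx$ to $\Phi(h)\,dx$, with
$\Phi$ as in \eqref{eq:Phi}.

Let $\delta_1,\dots,\delta_N$ be the derivations of $L$ defined by
$dh=\sum_i\delta_i(h)\dlog g_i$. Then $\delta_i$ acts on $L^p\mathbf g^\alpha$
as multiplication by $\alpha_i$. Hence
\[\Pi=\prod_{i=1}^N(1-\delta_i^{p-1})\]
is the projection $\sum_\alpha a_\alpha^p\mathbf g^\alpha\mapsto a_0^p$.
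Comparing the two descriptions of the Cartier operator gives
\begin{equation}\label{eq:PhiPi}
\Phi(h)^p=j(\mathbf g)^p\cdot\Pi\big(h/j(\mathbf g)\big).
\end{equation}
\end{para}

We first treat affine space. The following is a version of the comparison of
codimension and log discrepancy in \cite{ELM} and \cite{Zhu}.

\begin{prop}\label{prop:cyl}
Let $Q\subset S_\infty$ be a prime ideal which is minimal over an ideal
generated by $a$ elements. Let $\gamma$ be the corresponding arc and
$w=\ord_\gamma$.
\begin{enumerate}[label=(\arabic*)]
\item\label{cyl1} The function $w$ is finite on $S\setminus\{0\}$, and so
extends to a valuation $L^\times\to\Z$.
\item\label{cyl2} We have $w(j(\mathbf g))\ge-a$ for all
$\mathbf g\in(L^\times)^N$.
\item\label{cyl3} There is a $\mathbf g$ with $j(\mathbf g)\ne0$ whose
projection $\Pi$ satisfies $w(\Pi h)\ge w(h)$ for all $h\in L$.
\item\label{cyl4} We have $p\cdot w(\Phi(h))\ge w(h)-(p-1)a$ for all $h\in S$.
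\end{enumerate}
\end{prop}

\begin{proof}
The $a$ generators lie in $S_m=k[x_i^{(l)}\mid l<m]$ for some $m$. As $S_\infty$
is a polynomial ring over $S_m$, we have $Q=Q_0S_\infty$ for a prime
$Q_0\subset S_m$ which is minimal over these generators. By Krull's theorem
$Q_0$ has height at most $a$. Since $S_m$ is regular, the maximal ideal of
$(S_\infty)_Q$ is generated by elements $q_1,\dots,q_a\in Q_0$. Denote by
$\kappa_0\subset\kappa$ the residue fields of $Q_0$ and $Q$.

\ref{cyl1}. Write $\gamma(x)=\gamma_0+t^my$, where $\gamma_0\in\kappa_0[t]^N$
has degree $<m$. The coordinates of $y(0)$ are algebraically independent over
$\kappa_0$. For $0\ne h\in S$ we can write
\[h(\gamma_0+t^mY)=t^dH(t,Y),\qquad H\in\kappa_0[t,Y],\quad H(0,Y)\ne0.\]
Then $H(0,y(0))\neq0$, and so $w(h)=d$.

\ref{cyl2}. By \ref{cyl1}, $\gamma$ extends to an embedding $L\to\kappa((t))$.
For $\xi\in\kappa[[t]]^N$ and $g\in L^\times$ set
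\[\langle g,\xi\rangle=\gamma(g)^{-1}\sum_{i=1}^N
\gamma\Big(\frac{\partial g}{\partial x_i}\Big)\xi_i.\]
Let $\Theta$ be the $\kappa[[t]]$-module of those $\xi$ for which
$\langle g,\xi\rangle\in\kappa[[t]]$ for all $g\in L^\times$. Since
$\langle gg',\xi\rangle=\langle g,\xi\rangle+\langle g',\xi\rangle$, it is
enough to test this for $g\in S\setminus\{0\}$.

Let $D_\xi:S_\infty\to\kappa$ be the $k$-derivation which sends $x_i^{(l)}$ to
the coefficient of $t^l$ in $\xi_i$. By the chain rule,
\[\sum_lD_\xi(g^{(l)})t^l=\gamma(g)\cdot\langle g,\xi\rangle
\qquad\text{for }g\in S\setminus\{0\}.\]
Suppose that $D_\xi(q_1)=\dots=D_\xi(q_a)=0$. Then $D_\xi$ vanishes on $Q$. As
$g^{(l)}\in Q$ for $l<w(g)$, we obtain $\xi\in\Theta$. These are $a$ conditions
which are $\kappa$-linear in $\xi$, so $\Theta$ has colength at most $a$ in
$\kappa[[t]]^N$.

Hence $\Theta$ has a basis $\xi^1,\dots,\xi^N$ whose determinant has order at
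most $a$. The matrix $(\langle g_i,\xi^n\rangle)_{i,n}$ has entries in
$\kappa[[t]]$, and its determinant is
$\gamma(j(\mathbf g))\det(\xi^1,\dots,\xi^N)$. This gives \ref{cyl2}.

\ref{cyl3}. By \ref{cyl2} we can choose $\mathbf g$ with $j(\mathbf g)\ne0$ and
$w(j(\mathbf g))$ minimal. For $h\in L^\times$ let $\mathbf g'$ be obtained from
$\mathbf g$ by replacing $g_i$ with $h$. Then
$\delta_i(h)/h=j(\mathbf g')/j(\mathbf g)$, so that $w(\delta_ih)\ge w(h)$. The
same inequality follows for $\Pi$.

\ref{cyl4}. With $\mathbf g$ as in \ref{cyl3}, formula \eqref{eq:PhiPi} gives
\[p\cdot w(\Phi(h))\ge w(h)+(p-1)\,w(j(\mathbf g)),\]
and we conclude by \ref{cyl2}.
\end{proof}

The arc space of a subscheme is defined by infinitely many equations. We pass to
it by the following approximation.

\begin{lem}\label{lem:approx}
Let $f_1,\dots,f_c\in S$ and $h_1,\dots,h_r\in S_\infty$. For
$m\in\N\cup\{\infty\}$ set
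\[\fb_m=\big(h_1,\dots,h_r,\ f_j^{(l)}\ \big|\ 1\le j\le c,\ 0\le l<m\big)
\subset S_\infty.\]
Let $P$ be a minimal prime of $\fb_\infty$, with order function $v$. Then there
are minimal primes $Q_m$ of $\fb_m$, for $m\in\N$, whose order functions $w_m$
satisfy
\[w_0\le w_1\le w_2\le\dots,\qquad \sup_mw_m(g)=v(g)\ \text{ for }g\in S,
\qquad w_m(f_j)\ge m.\]
\end{lem}

\begin{proof}
For $m\in\N$ let $E_m$ be the set of minimal primes of $\fb_m$ contained in $P$.
It is non-empty. It is finite, because $\fb_m$ is extended from a polynomial
ring in finitely many variables. Every member of $E_{m+1}$ contains a member of
$E_m$. By K\"onig's lemma there is a chain $Q_0\subset Q_1\subset\dots$ with
$Q_m\in E_m$. Its union is a prime ideal between $\fb_\infty$ and $P$, hence
equal to $P$. The assertions follow, since $w_m(g)\ge n$ means that
$g^{(0)},\dots,g^{(n-1)}\in Q_m$, and likewise for $v$ and $P$.
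\end{proof}

\begin{thm}\label{thm:ineq}
In the situation of Lemma \ref{lem:approx} set $f=f_1\cdots f_c$. Then
\[p\cdot v\big(\Phi(f^{p-1}g)\big)\ge v(g)-(p-1)r
\qquad\text{for all }g\in S.\]
In particular, the map $g\mapsto\Phi(f^{p-1}g)$ preserves the prime ideal
$\{v=\infty\}$.
\end{thm}

\begin{proof}
The ideal $\fb_m$ is generated by $cm+r$ elements, and $w_m(f)\ge cm$. Thus
Proposition \ref{prop:cyl}\ref{cyl4} gives
\begin{align*}
p\cdot v\big(\Phi(f^{p-1}g)\big)
&\ge p\cdot w_m\big(\Phi(f^{p-1}g)\big)\\
&\ge(p-1)cm+w_m(g)-(p-1)(cm+r)\\
&=w_m(g)-(p-1)r.
\end{align*}
Now let $m$ tend to infinity.
\end{proof}

\section{Frobenius splittings and Abhyankar valuations}\label{sec:abh}

In this section $K$ is a finitely generated field extension of $k$ of
transcendence degree $n$. We fix a valuation ring $V$ of $K$ containing $k$, of
arbitrary rank, with maximal ideal $\fm$, residue field $\kappa$ and value group
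$\Gamma$.

\begin{para}\label{para:KK}
Set $\varrho=\dim_\Q(\Gamma\otimes\Q)$ and $d=\td(\kappa/k)$. Abhyankar's
inequality states that $\varrho+d\le n$. If equality holds, $V$ is called
\emph{Abhyankar}. In this case $\kappa$ is finitely generated over $k$, and it
is separable over $k$ because $k$ is perfect.

We use the theorem of Knaf and Kuhlmann \cite[Theorem 1.1]{KK}: if $V$ is
Abhyankar with separable residue field and $\Sigma\subset V$ is finite, then $K$
has a model on which $V$ is centered at a smooth point whose local ring contains
$\Sigma$. Taking a small affine neighborhood of this point, we find a smooth
$k$-algebra $A$ of finite type with
\begin{equation}\label{eq:KK}
\Sigma\subset A\subset V.
\end{equation}
\end{para}

The next criterion is closely related to results of \cite{DS} and \cite{Datta}.
We prove it in the form we need.

\begin{lem}\label{lem:abh}
Suppose that there is a $p^{-1}$-linear map $\psi:K\to K$ with
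\[\psi(1)\in V^\times\qquad\text{and}\qquad\psi(\fm)\subset\fm.\]
Then $V$ is Abhyankar.
\end{lem}

\begin{proof}
As $\Gamma$ is torsion free, $[\Gamma:p\Gamma]\le p^\varrho$. As $k$ is perfect,
$[\kappa:\kappa^p]\le p^d$ and $[K:K^p]=p^n$. Choose elements
$y_\alpha\in K^\times$ whose values represent $\Gamma/p\Gamma$, and units
$u_\beta\in V^\times$ whose residues form a basis of $\kappa$ over $\kappa^p$.
We claim that the $K^p$-linear map
\[K\longrightarrow\bigoplus_{\alpha,\beta}K^p,\qquad
g\longmapsto\big(\psi(gy_\alpha u_\beta)^p\big)_{\alpha,\beta},\]
is injective. This gives $p^n\le p^{\varrho+d}$, which proves the lemma.

Let $g\in K^\times$. There are an index $\alpha$ and an element $a\in K^\times$
such that $ga^py_\alpha$ is a unit. Writing the inverse of its residue in the
chosen basis, we find $c_\beta\in V$ with
\[ga^py_\alpha\sum_\beta c_\beta^pu_\beta\in1+\fm.\]
Applying $\psi$ gives
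\[\sum_\beta ac_\beta\,\psi(gy_\alpha u_\beta)\in\psi(1)+\fm.\]
The right hand side does not contain $0$. Hence some $\psi(gy_\alpha u_\beta)$
is non-zero, as claimed.
\end{proof}

\section{Limits of generic arcs and Nash finiteness}\label{sec:main}

\begin{para}\label{para:limit}
Let $\gamma_1,\gamma_2,\dots$ be points of $\A^N_\infty$, with order functions
$v_i$ and supports $\fp_i\subset S$. Fix a non-principal ultrafilter on the set
of indices. We say that a statement holds for \emph{almost all} $i$ if it holds
on a member of the ultrafilter. It then holds for infinitely many $i$. Set
\[\fp=\{g\in S\mid g\in\fp_i\text{ for almost all }i\},\qquad
K=\Frac(S/\fp).\]
The ideal $\fp$ is prime. Since it is finitely generated, $\fp\subset\fp_i$ for
almost all $i$.

Write $g\in K^\times$ as $g_1/g_2$ with $g_1,g_2\in S\setminus\fp$. Then
$v_i(g)=v_i(g_1)-v_i(g_2)$ is an integer for almost all $i$, and two such
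presentations give the same integer for almost all $i$. We obtain a valuation of
$K$ with values in the ultrapower ${}^*\Z$. Compose it with the projection to
the ordered group ${}^*\Z/\Z$. With the convention $v_i(0)=\infty$, the
valuation ring and maximal ideal of the resulting valuation are
\begin{align*}
V&=\{g\in K\mid\text{there is an }e\in\N\text{ such that }
v_i(g)\ge-e\text{ for almost all }i\},\\
\fm&=\{g\in K\mid\text{for each }e\in\N\text{ we have }
v_i(g)\ge e\text{ for almost all }i\}.
\end{align*}
We call $V$ the \emph{limit valuation ring} of the sequence. It contains
$S/\fp$.
\end{para}

The following proposition holds without any assumption on the singularities.

\begin{prop}\label{prop:nonabh}
Let $X\subset\A^N$ be closed and let $C\subset X_\infty$ be constructible. If
$\gamma_1,\gamma_2,\dots$ are pairwise distinct generic arcs of $C$, then their
limit valuation ring $V$ is not Abhyankar.
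\end{prop}

\begin{proof}
Assume that it is. By \eqref{eq:KK} there is a smooth $k$-algebra
$A=k[z_1,\dots,z_M]$ with $S/\fp\subset A\subset V$. The ideal of $X$ is
contained in $\fp$, so we have a morphism $Y=\Spec A\to X$.

Choose $g\in S\setminus\fp$ with $A\subset(S/\fp)[1/g]$. For almost all $i$ the
arc $\gamma_i:S\to\kappa_i[[t]]$ kills $\fp$ and does not kill $g$. It therefore
extends to $A\to\kappa_i((t))$. Since $z_j\in V$, there is an $e$ such that
$v_i(z_j)\ge-e$ for all $j$ and almost all $i$. Thus infinitely many $\gamma_i$
lie in $C(Y,e)$. By Lemma \ref{lem:poles} two of them lie in a common
irreducible subset of $C$, which contradicts \ref{para:top}.
\end{proof}

\begin{para}\label{para:fedder}
Let $\fq\subset S$ be a prime ideal and let $f_1,\dots,f_c\in\fq$ be a regular
sequence in $S_\fq$, with product $f$. We recall two results of Fedder
\cite{Fedder} on the ring $\sO=S_\fq/(f_1,\dots,f_c)$.
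\begin{enumerate}[label=(\arabic*)]
\item\label{fed1} The map $g\mapsto\Phi(f^{p-1}g)$ induces a $p^{-1}$-linear
endomorphism $\Psi$ of $\sO$. Every $p^{-e}$-linear endomorphism of $\sO$ has
the form $g\mapsto\Psi^e(ug)$ with $u\in\sO$.
\item\label{fed2} The ring $\sO$ is $F$-pure if and only if
$\Phi(f^{p-1}u)\notin\fq$ for some $u\in S$.
\end{enumerate}
\end{para}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The arc spaces of the members of a finite affine open covering of $X$ cover
$X_\infty$. So we may assume that $X\subset\A^N$ is closed, with ideal $I$.

Let $\fq\in X\setminus B$. Choose $f_1,\dots,f_c\in I$ which form a regular
sequence generating $IS_\fq$, and choose $b_0\notin\fq$ such that they generate
$IS[1/b_0]$. Take $u$ as in \ref{para:fedder}\ref{fed2}. After replacing $u$ by
$b_0^pu$, the element
\[b=\Phi(f^{p-1}u)\in S\setminus\fq\]
is divisible by $b_0$, and so \eqref{eq:red} holds. By \ref{para:red} it is
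enough to treat the case
\[X=V(f_1,\dots,f_c),\qquad C=X_\infty\cap V(h_1,\dots,h_r)\cap D(h_0),\]
where $\ord(b)$ has a constant finite value on $C$. Define
\[\psi:S\to S,\qquad\psi(g)=\Phi(f^{p-1}ug).\]
This map is $p^{-1}$-linear, and $\psi(1)=b$.

Suppose that $C$ has pairwise distinct generic arcs $\gamma_1,\gamma_2,\dots$,
and use the notation of \ref{para:limit}. Each $\gamma_i$ corresponds to a
minimal prime of the ideal $\fb_\infty$ of Lemma \ref{lem:approx}. As
$v_i(u)\ge0$, Theorem \ref{thm:ineq} gives
\begin{equation}\label{eq:uniform}
p\cdot v_i(\psi(g))\ge v_i(g)-(p-1)r
\end{equation}
for all $i$ and all $g\in S$. In particular $\psi(\fp_i)\subset\fp_i$ for all
$i$, and hence $\psi(\fp)\subset\fp$. So $\psi$ induces a $p^{-1}$-linear map on
$K$, namely
\[\psi(g_1/g_2)=\psi(g_1g_2^{p-1})/g_2.\]
This formula shows that for each $g\in K$ the inequality \eqref{eq:uniform}
holds for almost all $i$.

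Since $r$ does not depend on $i$, it follows that $\psi(\fm)\subset\fm$. Since
$v_i(b)$ is finite and does not depend on $i$, we have $\psi(1)=b\in V^\times$.
By Lemma \ref{lem:abh} the ring $V$ is Abhyankar, contradicting Proposition
\ref{prop:nonabh}.
\end{proof}

Theorem \ref{thm:ineq} also locates the families which lie inside the singular
locus. Following \cite{Schwede}, a point $x\in X$ is a \emph{center of
$F$-purity} if, for all $e\ge1$, every $p^{-e}$-linear endomorphism of
$\sO_{X,x}$ preserves the maximal ideal.

\begin{cor}\label{cor:support}
Let $X$ be an $F$-pure local complete intersection and let $C\subset X_\infty$
be constructible. The support of each of the finitely many generic arcs of $C$
is a center of $F$-purity. If $X$ is strongly $F$-regular, it is a generic point
of $X$.
\end{cor}

\begin{proof}
We may assume that $X\subset\A^N$ is closed. Let $\gamma$ be a generic arc of
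$C$, with support $\fq$. Choose a regular sequence $f_1,\dots,f_c$ at $\fq$ and
$b\notin\fq$ satisfying \eqref{eq:red}. As in \ref{para:red}, $\gamma$ lies in a
basic subset of $V(f_1,\dots,f_c)_\infty$ which is contained in $C$. It is a
generic arc of this subset. Now Theorem \ref{thm:ineq} and
\ref{para:fedder}\ref{fed1} give the first assertion. In a strongly $F$-regular
local ring every non-zero element is sent to $1$ by some $p^{-e}$-linear map.
In that case the maximal ideal of $\sO_{X,\fq}$ must therefore be zero.
\end{proof}

For a prime divisor $E$ over $\A^N$ we denote by $a(E)$ its log discrepancy,
that is, one plus the order of vanishing of $dx$ along $E$.

\begin{cor}\label{cor:lc}
Let $X\subset\A^N$ be defined by $I=(f_1,\dots,f_c)$. Let $J\subset S$ be a
non-zero ideal such that $X\setminus V(J)$ is an $F$-pure local complete
intersection. Assume that the pair $(\A^N,I^cJ^\varepsilon)$ is log canonical
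for some $\varepsilon>0$, i.e.,
\[a(E)\ge c\cdot\ord_E(I)+\varepsilon\cdot\ord_E(J)\]
for all prime divisors $E$ over $\A^N$. Then $X$ satisfies Nash finiteness.
\end{cor}

\begin{proof}
Let $C=X_\infty\cap V(h_1,\dots,h_r)\cap D(h_0)$, and let $v$ be the order
function of a generic arc of $C$. Take $w_m$ as in Lemma \ref{lem:approx}. By
Proposition \ref{prop:cyl}\ref{cyl3} we can apply Lemma \ref{lem:abh} to $w_m$
and the map $h\mapsto(\Pi h)^{1/p}$. So $w_m$ is an Abhyankar valuation with
values in $\Z$. It is therefore trivial or of the form $q\cdot\ord_E$.

In the second case let $\mathbf g$ be a system of \'etale coordinates at the
generic point of $E$, with $g_1$ an equation of $E$ and $g_2,\dots,g_N$ units.
Then $w_m(j(\mathbf g))=-q\cdot a(E)$. Proposition \ref{prop:cyl}\ref{cyl2} and
the assumption give
\[cm+r\ge q\cdot a(E)\ge cm+\varepsilon\cdot w_m(J).\]
In both cases $w_m(J)\le r/\varepsilon$, and so $v(J)\le r/\varepsilon$. Thus
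all generic arcs of $C$ lie in the constructible set
$C\cap\{\ord(J)\le r/\varepsilon\}$. By Theorem \ref{thm:main} with
$B=X\cap V(J)$, this set is a finite union of irreducible subsets. We conclude
by \ref{para:top}.
\end{proof}

\begin{cor}\label{cor:bir}
Let $X'\to X$ be a proper birational morphism of integral $k$-schemes of finite
type. Assume that $X'$ is covered by open subsets, each of which is isomorphic
to an irreducible component of an affine $F$-pure local complete intersection.
Then a constructible subset $C\subset X_\infty$ has only finitely many generic
arcs whose support is the generic point of $X$.
\end{cor}

\begin{proof}
By the valuative criterion these arcs lift to $X'$. Take a finite covering as in
the statement, and let $U$ be one of its members. Write $Z=U\cup Z'$, where $Z$
is an affine $F$-pure local complete intersection and $Z'$ is the union of its
other components. The preimage of $C$ in $U_\infty$ has the form
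$U_\infty\cap\widetilde C$, with $\widetilde C\subset Z_\infty$ constructible.
The open subset $\widetilde C\setminus Z'_\infty$ of $\widetilde C$ has finitely
many irreducible components by Theorem \ref{thm:main}. It is contained in
$U_\infty$, and it contains all the above lifts which lie in $U_\infty$. Hence
the arcs in question lie in a finite union of irreducible subsets of $C$.
\end{proof}

\begin{exs}\label{exs}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item For every $g\in S$ the hypersurface $uv=g(x)$ is $F$-pure. So is, near the
origin, the hypersurface $x_1\cdots x_N=g(x)$ for every $g$ of order $>N$. More
generally, let $f_1,\dots,f_c$ be homogeneous equations of an $F$-pure complete
intersection of codimension $c$, and add to each $f_j$ arbitrary terms of higher
degree. By Fedder's criterion, Theorem \ref{thm:main} applies to a neighborhood
of the origin in the resulting scheme.

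\item Let $p$ be odd and let $X$ be the surface $y^2=zx^2$. It is $F$-pure,
since the monomial $x^{p-1}y^{p-1}z^{(p-1)/2}$ occurs in $(y^2-zx^2)^{p-1}$. An
arc with $\ord(z)=1$ has $x=y=0$, for reasons of parity. These arcs form a
non-empty open subset of the space of arcs through the origin. So families
inside the singular locus do occur in Theorem \ref{thm:main}. This is the reason
for allowing an arbitrary prime $\fp$ in \ref{para:limit}.

\item\label{exs:limits} The complete intersection hypothesis is used to match
the number $cm$ of equations in Lemma \ref{lem:approx} with the order of
$f_1\cdots f_c$. The $F$-purity is used to obtain the unit $\psi(1)$ in Lemma
\ref{lem:abh}. Without it Theorem \ref{thm:ineq} still gives
$\psi(\fm)\subset\fm$, but $\psi$ may send all of $V$ into $\fm$. By Proposition
\ref{prop:nonabh}, a counterexample to Nash finiteness for an arbitrary variety
would have to accumulate at a valuation which is not Abhyankar. We do not know
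how to exclude this.
\end{enumerate}
\end{exs}

\section{An application to quotient singularities}

A quotient of a complete intersection is usually not a complete intersection,
and its arcs usually do not lift. For a torus they do lift if one allows poles
of bounded order, and by Lemma \ref{lem:poles} this is enough.

\begin{thm}\label{thm:quot}
Let $Y=\Spec A$ be an $F$-pure local complete intersection over $k$ with an
action of $G$, where $G$ is a diagonalizable group scheme of finite type or a
finite group of order prime to $p$. Then $X=\Spec A^G$ satisfies Nash
finiteness. So does every $k$-scheme of finite type which has an \'etale
covering by such quotients.
\end{thm}

\begin{proof}
By \ref{para:top}, Nash finiteness descends along any finite family of morphisms
which is jointly surjective on arcs. This applies to \'etale coverings, which
reduces the last assertion to the first. It also allows us to assume that $k$ is
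algebraically closed. Below, $\gamma:A^G\to\kappa[[t]]$ is an arc with $\kappa$
algebraically closed, and $K=\kappa((t))$.

\emph{First case: $G=\G_m^d$.} Then $A$ is $\Z^d$-graded and $A^G=A_0$. Choose
homogeneous generators $z_1,\dots,z_M$ of $A$, of degrees $m_1,\dots,m_M$, and
let $e$ be the largest of the $\ell^1$-norms of the $m_j$. We claim that every
$\gamma$ lifts to $Y$ with poles of order at most $e$.

The ring $A\otimes_{A_0}K$ is graded, with $K$ in degree zero. In its quotient
by a maximal homogeneous ideal, all non-zero homogeneous elements are
invertible. Their degrees form a free abelian group, so this quotient is a ring
of Laurent polynomials over $K$. Hence $\gamma$ extends to a homomorphism
$\rho:A\to K$.

Let $\Sigma$ be the set of $j$ with $\rho(z_j)\ne0$, and put
$e_j=\ord_t\rho(z_j)$ for $j\in\Sigma$. If $\alpha\in\N^\Sigma$ satisfies
$\sum\alpha_jm_j=0$, then $z^\alpha\in A_0$, and so $\sum\alpha_je_j\ge0$. By
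Farkas' lemma there is a $\lambda\in\Q^d$ with $e_j+\lambda\cdot m_j\ge0$ for
all $j\in\Sigma$. Rounding the coordinates of $\lambda$ gives $\lambda'\in\Z^d$
with $e_j+\lambda'\cdot m_j\ge-e$. The homomorphism which sends $a\in A_m$ to
$t^{\lambda'\cdot m}\rho(a)$ is the required lift.

Thus $C(Y,e)=C$ for every constructible $C\subset X_\infty$. In the notation of
Lemma \ref{lem:poles}, $C$ is then the image of $C'\subset\sY_\infty$. The
scheme $\sY\setminus V(\tau)=Y\times\G_m$ is an $F$-pure local complete
intersection. By Theorem \ref{thm:main} with $B=V(\tau)$, the set $C'$ has
finitely many irreducible components, and hence so does $C$.

\emph{Second case: $G$ is diagonalizable.} Embed $G$ in a torus $T$ and set
$Y'=(Y\times T)/G$. The torus acts on the affine scheme $Y'$ with quotient $X$.
The map $Y\times T\to Y'$ is a $G$-torsor, hence faithfully flat. The complete
intersection property descends along flat local homomorphisms of noetherian
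rings \cite{Avramov}, so $Y'$ is a local complete intersection. It is $F$-pure,
because $\sO(Y')$ is a direct summand of the $F$-pure ring $\sO(Y\times T)$. So
the first case applies to $Y'$.

\emph{Third case: $G$ is finite of order prime to $p$.} Taking invariants is
exact and commutes with base change. Hence $(A\otimes_{A^G}K)_{\rm red}$ is a
finite product of fields whose ring of $G$-invariants is $K$. Let $K'$ be one of
the factors and $H\subset G$ its stabilizer. Then $K'^H=K$, so $K'/K$ is Galois
of degree prime to $p$. Since $\kappa$ is algebraically closed, it is cyclic.

Choose $\sigma\in H$ which maps to a generator of the Galois group. The map
$A\to K'$ sends $A^\sigma$ into $K$. As $A^\sigma$ is integral over $A^G$, it
sends $A^\sigma$ into $\kappa[[t]]$. So the morphisms $\Spec A^\sigma\to X$, for
$\sigma\in G$, are jointly surjective on arcs. A cyclic group of order prime to
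$p$ is diagonalizable over $k$, and we conclude by the second case.
\end{proof}

\end{document}
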